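\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pl}[1]{\mathsf{#1}}
\DeclareMathOperator{\Pol}{Pol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\begin{document}
\title{Clones, relations and the undecidability of finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that no algorithm decides whether the clone of all operations preserving a given relation is finitely generated. This holds on every fixed finite set with at least four elements. Furthermore, on every sufficiently large fixed finite set, this problem and the dual problem of deciding whether a finitely generated clone is finitely related are both shown to be $\Sigma^0_2$-complete.
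\end{abstract}

\maketitle

\section{Introduction}

A clone on a finite set can be described by operations that generate it or by relations that it preserves. That a description of the second kind always exists was proved by Geiger \cite{Geiger} and by Bodnarchuk, Kaluzhnin, Kotov and Romov \cite{BKKR}. Similar descriptions are available for classes with weaker closure properties, by means of the constraints of Pippenger \cite{Pippenger}, the generalized constraints of Hellerstein \cite{Hellerstein}, and the clusters of Lehtonen \cite{Lehtonen}; see also Couceiro and Lehtonen \cite{CL}. These Galois theories do not tell when a \emph{finite} description of one kind can be exchanged for a finite description of the other kind. For clones, this leads to two decision problems.
\begin{itemize}
\item The \emph{finite generation problem}: given a relation $\rho$, is the clone $\Pol \rho$ of all operations preserving $\rho$ finitely generated?
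\item The \emph{finite relatedness problem}: given a finite set $F$ of operations, is the clone $\langle F \rangle$ generated by $F$ of the form $\Pol \rho$?
\end{itemize}

Post \cite{Post} showed that every clone on two elements is finitely generated, and Yanov and Muchnik \cite{YM} showed that this fails on three elements. Tardos \cite{Tardos} found an eight-element bounded poset whose clone of monotone operations is not finitely generated, and Z\'adori \cite{Zadori} solved the finite generation problem for bounded series-parallel posets. A near-unanimity operation guarantees finite generation \cite{BP}, and its presence in $\Pol \rho$ is decidable by a theorem of Barto \cite{Barto}. Moore \cite{Moore} proved that the finite relatedness problem is undecidable, by constructing from each Minsky machine a finite algebra that is finitely related if and only if the machine halts. Larrauri \cite{Larrauri} proved the undecidability of several questions about identities in classes defined by constraints. The finite generation problem has remained open, and Brady \cite[Section 1.1]{Brady} records the conjecture that it is undecidable as well.

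Our first aim is to prove this conjecture. We do so on a fixed base set of only four elements, and hence on every larger finite set (Theorem \ref{thm:four}). On these sets there is also no computable bound on the arity needed to generate a finitely generated clone $\Pol \rho$. In view of Post's theorem, the only size for which the question is left open is three.

Our second aim is to find the exact degree of unsolvability of the two problems. On every fixed finite set with at least $2016$ elements, both are $\Sigma^0_2$-complete (Theorem \ref{thm:sigma}). Thus both are strictly harder than the halting problem, and their positive instances cannot even be enumerated. This strengthens Moore's theorem, by a different and short proof. The same construction shows that the problem of deciding whether $\langle F \rangle = \Pol \rho$ is $\Pi^0_1$-complete on these sets. The result on finite relatedness is unchanged if constraints, generalized constraints or clusters are allowed in place of relations (Remark \ref{rem:clusters}).

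Several known ideas enter the proofs. Deriving the failure of finite generation from arbitrarily large minimal obstructions in colored ordered sets goes back to Tardos \cite{Tardos}. Section \ref{sec:boards} simulates a computation on an arbitrary structure and stops it at the first local inconsistency, as in the undecidability proofs for boundedness of logic programs \cite{GMSV}. It also uses the filtration method of modal logic \cite{BRV}. Clones whose non-trivial operations take only two values, as in Section \ref{sec:four}, are treated at length by Lau \cite{Lau}. Section \ref{sec:tokens} uses the standard representation of a many-sorted clone on the product of its sorts.

\section{Preliminaries}

All base sets are finite and have at least two elements. We write $[n] = \{1, \dotsc, n\}$. A \emph{class} is a set of functions $f \colon A^n \to B$ with $n \geq 1$, and $\cl{C}^{(n)}$ is the set of $n$-ary members of a class $\cl{C}$. A \emph{minor} of $f$ is a function $(x_1, \dotsc, x_k) \mapsto f(x_{\sigma(1)}, \dotsc, x_{\sigma(n)})$, where $\sigma \colon [n] \to [k]$. A \emph{clone} on $A$ is a class of operations on $A$ that contains the projections and is closed under composition. It is \emph{finitely related} if it equals $\Pol \rho$ for some relation $\rho$. Finitely many non-empty relations can always be replaced by their product.

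Elements of $A^n$ will also be called \emph{points}. We say that a class $\cl{C}$ is \emph{$m$-determined} if it contains every function $f \colon A^n \to B$ that agrees, on each set of at most $m$ points, with some member of $\cl{C}^{(n)}$. Such a member is called an \emph{interpolant} of $f$ at these points.

\begin{lemma}
\label{lem:det}
Let $m \geq 1$ and $N = \card{A}^m$.
\begin{compactenum}[(a)]
\item On any $m$ points, a function $f$ agrees with a minor of an $N$-ary minor of $f$.
\item If $\rho$ is an $m$-ary relation, then $\Pol \rho$ is $m$-determined.
\item If $\cl{C}$ is an $m$-determined clone, then $\cl{C} = \Pol \rho$, where $\rho$ is the set of value tables of the members of $\cl{C}^{(N)}$.
\end{compactenum}
\end{lemma}
\begin{proof}
Call two variables equivalent if they have equal values at each of the $m$ points. There are at most $N$ equivalence classes. Replacing each variable by a fixed representative of its class proves (a). Statement (b) holds because a failure to preserve $\rho$ involves at most $m$ points. In (c), every member of $\cl{C}$ preserves $\rho$. If $f$ preserves $\rho$, then applying $f$ to tables of projections shows that all $N$-ary minors of $f$ are in $\cl{C}$. Hence $f \in \cl{C}$ by (a).
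\end{proof}

\begin{remark}
\label{rem:clusters}
A failure to satisfy an $m$-ary constraint, generalized constraint or cluster also involves at most $m$ points, and preservation of a relation can be expressed by an object of each of these kinds (see \cite{Lehtonen}). By Lemma \ref{lem:det}, a clone is therefore characterized by finitely many such objects if and only if it is finitely related.
\end{remark}

\begin{lemma}
\label{lem:proj}
For a non-constant map $\varphi \colon A \to B$, the class of all functions $\vect{x} \mapsto \varphi(x_i)$ is $3$-determined.
\end{lemma}
\begin{proof}
Let $f \colon A^n \to B$ have interpolants at any three points. Choose $a, a'$ with $\varphi(a) \neq \varphi(a')$, and let $\vect{e}_J$ have entries $a$ on $J$ and $a'$ elsewhere. Call $J$ large if $f(\vect{e}_J) = \varphi(a)$. Among any three disjoint sets with union $[n]$, exactly one is large. Hence a minimal large set is a singleton $\{i\}$. Interpolation at $\vect{e}_{\{i\}}$ and $\vect{x}$ gives $f(\vect{x}) = \varphi(x_i)$.
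\end{proof}

The next lemma allows us to enlarge the base set. Let $A \subsetneq A'$, and let $r \colon A' \to A$ fix $A$ pointwise. For an operation $f$ on $A$, put $f'(\vect{x}) = f(r(x_1), \dotsc, r(x_n))$. For a clone $\cl{C}$ on $A$, the projections on $A'$ and the operations $f'$ with $f \in \cl{C}$ form a clone $\cl{C}'$. Its restriction to $A$ is $\cl{C}$.

\begin{lemma}
\label{lem:enlarge}
If $F$ generates $\cl{C}$, then $\{r\} \cup \{f' : f \in F\}$ generates $\cl{C}'$. If $\cl{C}$ is $m$-determined and $m \geq 3$, then $\cl{C}'$ is $(m+1)$-determined. Conversely, if $\cl{C}'$ is finitely generated or finitely related, then $\cl{C}$ has the same property.
\end{lemma}
\begin{proof}
The map $f \mapsto f'$ respects composition and sends the $i$-th projection to $r(x_i)$, which proves the first statement. Let $h$ have interpolants in $\cl{C}'$ at any $m+1$ points, and always include the point $(c, \dotsc, c)$ for a fixed $c \in A' \setminus A$. If $h(c, \dotsc, c) = c$, then the interpolants are projections, and so is $h$ by Lemma \ref{lem:proj}. Otherwise they are of the form $f'$. Then $h$ takes values in $A$, we have $h = (h|_A)'$, and $h|_A \in \cl{C}$.

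A generating set of $\cl{C}'$ restricts to one of $\cl{C}$. Finally, if $f$ has interpolants in $\cl{C}$ at any $m$ points, then $f'$ has interpolants in $\cl{C}'$ at any $m$ points. So $\cl{C}$ is $m$-determined if $\cl{C}'$ is.
\end{proof}

We shall use three published results. An operation $\nu$ of arity at least $3$ is a \emph{near-unanimity operation} if it returns $t$ whenever at most one argument differs from $t$.

\begin{fact}[Baker and Pixley \cite{BP}]
\label{fact:BP}
Let $X$ and $T$ be finite, and let $H \subseteq T^X$ be closed under the pointwise action of a $(d+1)$-ary near-unanimity operation. Then $H$ contains every function that agrees with a member of $H$ on each set of at most $d$ points.
\end{fact}

Let $Q$ be a finite set and let $\delta$ be a partial map from $Q^2$ to $Q$. A \emph{triangle of height $n$} for $\delta$ is a family of elements $q(j,t) \in Q$, indexed by $j, t \geq 0$ with $j + t \leq n$, such that
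\[
q(j,t+1) = \delta \bigl( q(j,t), q(j+1,t) \bigr) \qquad \text{whenever } j + t < n.
\]

\begin{fact}[Kari \cite{Kari}]
\label{fact:Kari}
It is undecidable whether a given $\delta$ has triangles of every height.
\end{fact}

Kari's formulation is that it is undecidable whether a set of Wang tiles tiles the plane, even if each tile is determined by its west and north edges. To obtain Fact \ref{fact:Kari}, let $\delta(q,q')$ be the tile, if any, that fits with $q$ to its west and $q'$ to its north. Triangles are then the valid tilings of triangular regions, and compactness applies.

\begin{fact}[Minsky \cite{Minsky}]
\label{fact:Minsky}
From an index of a recursively enumerable set $W$ one can compute a deterministic two-counter machine that halts from the counter values $(2^j, 0)$ if and only if $j \in W$.
\end{fact}

Recall also that finiteness of $W$ is a $\Sigma^0_2$-complete property of the index, and that emptiness of $W$ is $\Pi^0_1$-complete \cite{Soare}.

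\section{Recolorings of quasi-ordered sets}
\label{sec:boards}

In this section we associate with $\delta$ a rule for changing colorings of finite quasi-ordered sets. We show that reachability under this rule can be tested on subsets of bounded size exactly when the heights of triangles are bounded.

A \emph{board} is a finite set $P$ with a quasi-order $\leq$ and a distinguished element $\bot$ such that $\bot \leq v$ for all $v \in P$. Its \emph{size} is $\card{P} - 1$. A \emph{subboard} is a subset containing $\bot$, with the induced quasi-order. A \emph{morphism} of boards is an order-preserving map that sends $\bot$ to $\bot$. We write $\up Y$ and $\dn Y$ for the up-set and the down-set generated by $Y \subseteq P$.

A \emph{coloring} of $P$ assigns to each element one of the colors white, black and red, abbreviated $\pl{w}$, $\pl{b}$, $\pl{r}$, so that $\bot$ is white. An \emph{inversion} is a pair $(u,v)$ such that $u \leq v$, $u$ is black, and $v$ is white. Two colorings are \emph{similar} if they have the same red elements and the same inversions.

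An \emph{expression} is a term built by $\cup$, $\cap$, $\up$, $\dn$ from six symbols, which stand for the three color classes of a coloring $x$ and the three color classes of a coloring $y$. The value of an expression $E$ is a subset $E(P,x,y)$ of $P$.

\begin{lemma}
\label{lem:expr}
Let $E$ be an expression with $\kappa$ subexpressions, and let $x$, $y$ be colorings of a board $P$.
\begin{compactenum}[(a)]
\item Every morphism $\pi \colon P' \to P$ maps $E(P', x\pi, y\pi)$ into $E(P,x,y)$.
\item Every element of $E(P,x,y)$ belongs to the value of $E$ on a subboard whose size is bounded in terms of $E$ alone.
\item There are at most $\kappa$ up-sets $U_j$ of $P$, none containing $\bot$, such that the value of $E$ does not change when $\leq$ is replaced by the quasi-order
\[
u \leq' v \iff \text{every $U_j$ containing $u$ contains $v$.}
\]
\end{compactenum}
\end{lemma}
\begin{proof}
Statements (a) and (b) follow by induction on $E$. In (b), an application of $\up$ or $\dn$ adds one element to the subboard, and for an intersection we take the union of two subboards and use (a).

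For (c), take the values of all subexpressions $\up E'$ and the complements of the values of all subexpressions $\dn E'$. Those containing $\bot$ equal $P$ and can be omitted without affecting $\leq'$. The relation $\leq'$ contains $\leq$, and all these sets are up-sets for $\leq'$. Hence each occurrence of $\up$ or $\dn$ in $E$ gives the same set for both quasi-orders, by induction.
\end{proof}

Fix $\delta$. The elements of $S = Q \times \{0,1\}$ are called \emph{states}, and we put
\[
\tilde\delta \bigl( (q,i), (q',i') \bigr) = \bigl( \delta(q,q'), i' \bigr)
\]
whenever $\delta(q,q')$ is defined. The second component is thus a signal that travels to the left. The \emph{labels} are the states and four further symbols $C_0$, $C_1$, $C_2$, $\mathit{alarm}$. We number the labels by $1, \dotsc, L$.

Let $x$ be a coloring of $P$. For $0 \leq \ell \leq L$, an \emph{$\ell$-tag} is a sequence $z_1 \leq \dotsb \leq z_{2L+4}$ whose colors spell the word
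\[
\pl{r} \, (\pl{b}\pl{w})^{\ell+1} \, \pl{r} \, (\pl{b}\pl{w})^{L-\ell}.
\]
Its \emph{foot} is $z_1$. For $\ell \geq 1$, an element \emph{has label $\ell$} if it lies above the foot of a $0$-tag and above the foot of an $\ell$-tag. Let $\Lambda$ be the set of elements that have a label. Two elements are \emph{linked} if they have a common red lower bound. Labels and links are inherited by larger elements. They are the same for similar colorings, because each element of a tag is red or belongs to an inversion.

A \emph{cell} is an element with one of the labels $C_i$. A \emph{successor} of a cell with label $C_i$ is a cell linked to it with label $C_{i+1}$, the subscripts being read modulo $3$. Let $Z \subseteq P$. A cell \emph{holds} the state $s$ in $Z$ if it is linked to an element of $Z$ with label $s$. An \emph{encounter} in $Z$ is a quadruple $(c,c',s,s')$ such that
\begin{itemize}
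\item $c \in Z$ is a cell and $c' \in Z$ is a successor of $c$;
\item $c$ holds $s$ and $c'$ holds $s'$ in $Z$;
\item for each state, $c$ is linked to some element of $P$ having that state as a label.
\end{itemize}
Let $\Phi(Z)$ be the set that contains, for every encounter $(c,c',s,s')$ in $Z$, the cell $c$ and all elements with label $\tilde\delta(s,s')$ that are linked to $c$. We say that $Z$ is \emph{faulty} if one of the following holds:
\begin{compactenum}[(F1)]
\item some element of $\Lambda$ is red, has two labels, or lies above the black element of an inversion;
\item some cell holds two different states in $Z$;
\item $\tilde\delta(s,s')$ is undefined for some encounter $(c,c',s,s')$ in $Z$;
\item some cell linked to an element with label $\mathit{alarm}$ holds a state $(q,1)$ in $Z$.
\end{compactenum}
Both $\Phi(Z)$ and faultiness depend only on $Z \cap \Lambda$, and both are monotone in $Z$.

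We write $x \to y$, and call this a \emph{step}, if $x$ and $y$ are similar, the set $Z$ of black elements of $x$ is not faulty, and all elements of $\Phi(Z)$ are black in $y$. The reflexive and transitive closure of $\to$ is denoted by $\to^*$.

These notions can be described by expressions. If $X_\pl{w}$, $X_\pl{b}$, $X_\pl{r}$ are the color classes of $x$, then the feet of $\ell$-tags form the set $X_\pl{r} \cap \dn(X_\pl{b} \cap \dn(X_\pl{w} \cap \dotsb))$, and the elements linked to a member of $Y$ form the set $\up(X_\pl{r} \cap \dn Y)$. Taking finite unions over labels and states, we see that if $Z$ is given by an expression, then so is $\Phi(Z)$, and faultiness of $Z$ means that a certain expression has a non-empty value. The same is true of the failure of $x$ and $y$ to be similar. Hence we can compute from $\delta$ an expression $E_\delta$ such that
\[
x \to y \iff E_\delta(P,x,y) = \emptyset.
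\]
In particular, by Lemma \ref{lem:expr}(a),
\begin{equation}
\label{eq:pull}
x \to^* y \text{ on } P \quad \text{implies} \quad x\pi \to^* y\pi \text{ on } P'
\end{equation}
for every morphism $\pi \colon P' \to P$.

\begin{lemma}
\label{lem:orbit}
Let $Z_0$ be the set of black elements of $x$, and let $Z_{j+1} = \Phi(Z_j)$. For $t \geq 1$, the following two conditions are equivalent:
\begin{compactenum}[(i)]
\item $y$ can be reached from $x$ in exactly $t$ steps.
\item $y$ is similar to $x$, none of $Z_0, \dotsc, Z_{t-1}$ is faulty, and $Z_t$ is black in $y$.
\end{compactenum}
\end{lemma}
\begin{proof}
$\text{(i)} \Rightarrow \text{(ii)}$: Labels and links do not change along a sequence of steps. By monotonicity and induction, $Z_j$ is black after $j$ steps, and (ii) follows.

$\text{(ii)} \Rightarrow \text{(i)}$: Since (F1) fails, the up-set $\Lambda$ has no red element, and no inversion of $x$ meets $\dn\Lambda$. Also $\bot \notin \Lambda$, for otherwise $\Lambda = P$ would contain the foot of a tag. It follows that $Z_0 \cap \Lambda$ is an up-set. If $Z \cap \Lambda$ is an up-set, then so is $\Phi(Z)$, because labels and links are inherited by larger elements. Thus $Z_j$ is an up-set contained in $\Lambda$ for every $j \geq 1$.

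For $1 \leq j < t$, let $x_j$ agree with $x$ on the red elements and outside $\dn\Lambda$. On the remaining elements, let $x_j$ be black on $Z_j$ and white elsewhere. An inversion of $x_j$ meeting $\dn\Lambda$ would have its black element in $Z_j$, which is impossible because $Z_j$ is an up-set. So $x_j$ is similar to $x$, and its black elements in $\Lambda$ are exactly those of $Z_j$. Hence $x \to x_1 \to \dotsb \to x_{t-1} \to y$.
\end{proof}

\begin{lemma}
\label{lem:local}
Assume that $\delta$ has no triangle of height $n$. Then there is a number $k \geq 1$ such that, for all boards $P$ and colorings $x$, $y$, we have $x \to^* y$ on $P$ whenever this holds on every subboard of size at most $k$.
\end{lemma}
\begin{proof}
We claim that if none of $Z_0, \dotsc, Z_{n+1}$ is faulty, then $Z_{n+1} = \emptyset$. Suppose otherwise. As no element has two labels, a cell in $Z_{t+1}$, where $t \leq n$, is the first entry of an encounter in $Z_t$. It therefore lies in $Z_t$, has a successor in $Z_t$, is linked to elements with all state labels, and holds a state in $Z_{t+1}$.

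The non-empty set $Z_{n+1}$ contains a cell $c_0$. For $0 \leq j < n$, choose a successor $c_{j+1} \in Z_{n-j}$ of $c_j \in Z_{n+1-j}$. For $j + t \leq n$, the cell $c_j$ lies in $Z_{t+1}$ and holds a state $s(j,t)$ there, which is unique since (F2) fails. If $j + t < n$, then $(c_j, c_{j+1}, s(j,t), s(j+1,t))$ is an encounter in $Z_{t+1}$. Since (F3) fails, $\tilde\delta(s(j,t), s(j+1,t))$ is defined. The cell $c_j$ holds this state in $Z_{t+2}$, so it equals $s(j,t+1)$. The first components of the states $s(j,t)$ form a triangle of height $n$. This contradiction proves the claim.

By the claim and Lemma \ref{lem:orbit}, a coloring that can be reached in more than $n+1$ steps can be reached in exactly $n+1$ steps. For each $t \leq n+1$, the statement that $y$ cannot be reached in exactly $t$ steps says that a fixed expression has a non-empty value. This is clear for $t = 0$ and follows from Lemma \ref{lem:orbit} otherwise. If $x \to^* y$ fails on $P$, then Lemma \ref{lem:expr}(a),(b) gives a subboard of bounded size on which all these $n+2$ expressions have non-empty values. On this subboard $x \to^* y$ fails.
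\end{proof}

\begin{lemma}
\label{lem:nonlocal}
Assume that $\delta$ has a triangle of height $n \geq 1$. Then there are a board $P$ and colorings $x$, $y$ such that $x$ has a red element and $x \to^* y$ fails on $P$, while $x \to^* y$ holds on every subboard of size at most $n$.
\end{lemma}
\begin{proof}
Let $q(j,t)$ be the triangle. Put $s(j,t) = (q(j,t),1)$ if $j + t = n$, and $s(j,t) = (q(j,t),0)$ otherwise. We start with the following elements, called \emph{hubs}, each with an intended label: $c_j$ with label $C_{j \bmod 3}$ and $e_{j,s}$ with label $s$, for $0 \leq j \leq n$ and $s \in S$, and one element $a$ with label $\mathit{alarm}$.

For each hub with intended label $\ell$, add two new disjoint chains, colored as a $0$-tag and an $\ell$-tag, and put their feet below the hub. For each of the pairs $\{c_j, c_{j+1}\}$, $\{c_j, e_{j,s}\}$ and $\{c_0, a\}$, add a new red element below both members. Finally add $\bot$. There are no other comparabilities. In $x$, the hubs $c_j$ and $e_{j,s(j,0)}$ are black and the other hubs are white. In $y$, all hubs are white. No hub belongs to an inversion, so $x$ and $y$ are similar.

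Consecutive elements of a tag have different colors, so every tag in this poset is a chain of $2L+4$ distinct elements other than $\bot$. The only such chains are the ones we added. Only hubs lie above two different feet. Hence $\Lambda$ is the set of hubs, each hub has exactly its intended label, and two different hubs are linked exactly when they form one of the listed pairs. By induction,
\[
Z_t \cap \Lambda = \{ c_j, \, e_{j,s(j,t)} : j + t \leq n \} \quad (0 \leq t \leq n), \qquad Z_{n+1} = \emptyset.
\]
Conditions (F1)--(F3) never hold, and (F4) holds exactly for $t = n$. Now $x \neq y$, the sets $Z_1, \dotsc, Z_n$ are not black in $y$, and $Z_n$ is faulty. By Lemma \ref{lem:orbit}, $x \to^* y$ fails.

Let $P'$ be a subboard of size at most $n$, with corresponding sets $Z'_t$. By Lemma \ref{lem:expr}(a), $Z'_t \subseteq Z_t$, and the only possible fault is (F4) for $t = n$. This fault would require an encounter with first entry $c_0$ in $Z'_{n-1}$. Then $c_0 \in Z'_n$, $c_1 \in Z'_{n-1}$, \dots, $c_n \in Z'_0$, which is impossible because $P'$ has size at most $n$. So no $Z'_t$ is faulty and $Z'_{n+1} = \emptyset$. By Lemma \ref{lem:orbit}, $x \to^* y$ on $P'$.
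\end{proof}

\section{Finitely related clones on a four-element set}
\label{sec:four}

Throughout this section $A = \{0,1,2,3\}$. We regard $0$ and $1$ as white, $2$ as black and $3$ as red. A point $\vect{a} \in A^n$ then gives a coloring $\bar{\vect{a}}$ of $\{\bot\} \cup [n]$. We shall consider operations whose values on $\{0,1,2\}^n$ specify a board on the set of variables, and which are monotone with respect to the steps on that board.

An \emph{atom} is a condition of one of the forms
\[
a_i = 1, \qquad a_i \neq 2, \qquad a_i = 2 \Rightarrow a_j = 2.
\]
An $n$-ary \emph{frame} is a subset of $\{0,1,2\}^n$ defined by a set of atoms. Every frame has the form
\begin{equation}
\label{eq:frame}
R = \bigl\{ \vect{a} \in \{0,1,2\}^n : a_i = 1 \text{ for all } i \in I, \text{ and } \{i : a_i = 2\} \in \cl{L} \bigr\},
\end{equation}
where $I \subseteq [n]$ and $\cl{L}$ is a family of subsets of $[n] \setminus I$ that contains $\emptyset$ and is closed under union and intersection. Here $I = I(R)$ is the set of coordinates on which $R$ is constantly $1$.

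Given a set $R$ of the form \eqref{eq:frame}, let $P(R)$ be the board on $\{\bot\} \cup [n]$ in which $u \leq v$ means that every member of $\cl{L}$ containing $u$ contains $v$. If $i \not\leq \bot$, then $\up\{i\}$ is the least member of $\cl{L}$ containing $i$. Hence $\cl{L}$ consists of all up-sets not containing $\bot$. So $\vect{a} \in R$ if and only if $\bar{\vect{a}}$ has no red element and no inversion and $a_i = 1$ for all $i \in I$. In particular, every set \eqref{eq:frame} is a frame. The following properties are now immediate.
\begin{itemize}
\item Every board on $\{\bot\} \cup [n]$ equals $P(R)$ for a frame $R$ with $I(R) = \emptyset$.
\item The projection $R_J$ of a frame $R$ to a non-empty set $J$ of coordinates is a frame, $I(R_J) = I(R) \cap J$, and $P(R_J)$ is the subboard $\{\bot\} \cup J$ of $P(R)$.
\item If $R \subseteq R'$ are frames, then $I(R') \subseteq I(R)$ and the identity map is a morphism $P(R') \to P(R)$.
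\end{itemize}

For $\vect{a}, \vect{b} \in A^n$, we write $\vect{a} \preceq_R \vect{b}$ if
\[
\bar{\vect{a}} \to^* \bar{\vect{b}} \text{ on } P(R) \qquad \text{and} \qquad (a_i, b_i) \neq (1,0) \text{ for all } i \in I(R).
\]
Each $i \in I(R)$ satisfies $i \leq \bot$, so it is black exactly when $(i, \bot)$ is an inversion. Steps therefore do not change its color, and $\vect{a} \preceq_R \vect{b}$ implies that $a_i = b_i$ or $(a_i,b_i) = (0,1)$. It follows that $\preceq_R$ is a quasi-order. It is generated by its \emph{elementary} pairs, namely those with $\bar{\vect{a}} = \bar{\vect{b}}$ or $\bar{\vect{a}} \to \bar{\vect{b}}$, since intermediate colorings can be realized by points that agree with $\vect{a}$ on $I(R)$. The set $R$ is an up-set for $\preceq_R$. By \eqref{eq:pull}, if $R \subseteq R'$, then $\vect{a} \preceq_R \vect{b}$ implies $\vect{a} \preceq_{R'} \vect{b}$.

An operation $f \colon A^n \to \{0,1\}$ is \emph{admissible} if
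\[
R_f = \{ \vect{a} \in \{0,1,2\}^n : f(\vect{a}) = 1 \}
\]
is a frame and $f(\vect{a}) \leq f(\vect{b})$ whenever $\vect{a} \preceq_{R_f} \vect{b}$. Let $\cl{C}_\delta$ consist of the projections and the admissible operations.

For example, let $R$ be a frame and let $\vect{a}$ have an entry $3$. Denote by $f_{R,\vect{a}}$ the characteristic function of $R \cup \{\vect{c} : \vect{a} \preceq_R \vect{c}\}$. Every point of the second set has an entry $3$, so $f_{R,\vect{a}}$ is admissible with frame $R$.

\begin{lemma}
\label{lem:clone}
Let $f$ be an $n$-ary admissible operation, let $g_1, \dotsc, g_n \in \cl{C}_\delta^{(m)}$, and put $g = (g_1, \dotsc, g_n)$ and $h = f \circ g$. Define $\pi \colon \{\bot\} \cup [n] \to \{\bot\} \cup [m]$ by $\pi(j) = i$ if $g_j$ is the $i$-th projection, and let $\pi$ send all other elements to $\bot$.
\begin{compactenum}[(a)]
\item For every $\vect{a} \in A^m$, the coloring of $g(\vect{a})$ is $\bar{\vect{a}}\pi$.
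\item If $R \subseteq R_h$ is a frame, then $\pi$ is a morphism $P(R_f) \to P(R)$, and $g_j$ is constantly $1$ on $R$ for every $j \in I(R_f)$.
\item The operation $h$ is admissible. Hence $\cl{C}_\delta$ is a clone.
\end{compactenum}
\end{lemma}
\begin{proof}
Statement (a) holds because admissible operations take only white values. In (b) we have $g(R) \subseteq R_f$, which gives the second assertion. If $u \leq v$ in $P(R_f)$, then by (a) every $\vect{a} \in R$ that is black at $\pi(u)$ is black at $\pi(v)$. Thus $\pi(u) \leq \pi(v)$ in $P(R)$.

For (c), consider an atom of $R_f$ applied to $g(\vect{a})$, where $\vect{a} \in \{0,1,2\}^m$. The condition $g_j(\vect{a}) = 1$ is an atom or defines the frame $R_{g_j}$. By (a), an atom of one of the other two forms becomes an atom or a true statement. Hence $R_h$ is a frame.

Let $\vect{a} \preceq_{R_h} \vect{b}$. By (b) and \eqref{eq:pull}, $\bar{\vect{a}}\pi \to^* \bar{\vect{b}}\pi$ on $P(R_f)$. Let $j \in I(R_f)$. If $g_j$ is the $i$-th projection, then $i \in I(R_h)$ by (b). Otherwise $R_h \subseteq R_{g_j}$ by (b), and so $g_j(\vect{a}) \leq g_j(\vect{b})$. In both cases $(g_j(\vect{a}), g_j(\vect{b})) \neq (1,0)$. Therefore $g(\vect{a}) \preceq_{R_f} g(\vect{b})$, and $h(\vect{a}) \leq h(\vect{b})$.
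\end{proof}

\begin{lemma}
\label{lem:related}
From $\delta$ one can compute a number $m$ such that $\cl{C}_\delta$ is $m$-determined, and a relation $\rho_\delta$ such that $\cl{C}_\delta = \Pol \rho_\delta$.
\end{lemma}
\begin{proof}
Membership in $\cl{C}_\delta$ is decidable, so by Lemma \ref{lem:det} it suffices to find $m$. Let $\kappa$ be the number of subexpressions of $E_\delta$, and let $m = \kappa + 4$. Suppose that $f \colon A^n \to A$ has interpolants in $\cl{C}_\delta$ at any $m$ points. We always include the point $(2, \dotsc, 2)$, which distinguishes projections from admissible operations. If $f(2, \dotsc, 2) = 2$, then $f$ is a projection by Lemma \ref{lem:proj}. Otherwise $f$ has admissible interpolants at any $\kappa + 3$ points, and in particular its values lie in $\{0,1\}$.

For $U \subseteq [n]$, let $\vect{0}_U$ and $\vect{2}_U$ be the points with entries $0$ and $2$, respectively, on $U$ and entries $1$ elsewhere. Each of the conditions
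\begin{gather*}
f(1, \dotsc, 1) = 1, \qquad
f(\vect{0}_{U \cup V}) = f(\vect{0}_U) f(\vect{0}_V), \qquad
f(\vect{2}_U) \leq f(\vect{0}_U), \\
f(\vect{2}_U) f(\vect{2}_V) \leq f(\vect{2}_{U \cup V}) f(\vect{2}_{U \cap V}), \\
f(\vect{a}) = f(\vect{0}_{\{i : a_i = 0\}}) f(\vect{2}_{\{i : a_i = 2\}}) \quad \text{for } \vect{a} \in \{0,1,2\}^n
\end{gather*}
holds for admissible operations and involves at most four points. So they hold for $f$. They show that $R_f$ has the form \eqref{eq:frame} with $I = \{i : f(\vect{0}_{\{i\}}) = 0\}$ and $\cl{L} = \{U : f(\vect{2}_U) = 1\}$.

Let $\vect{a} \preceq_{R_f} \vect{b}$ be an elementary pair. Apply Lemma \ref{lem:expr}(c) to $E_\delta$ and the colorings $\bar{\vect{a}}$, $\bar{\vect{b}}$ of $P(R_f)$. We obtain sets $U_j \in \cl{L}$ and a quasi-order $\leq'$. Let $g$ be an admissible interpolant of $f$ at $\vect{a}$, $\vect{b}$, $\vect{0}_{[n] \setminus I}$ and all the points $\vect{2}_{U_j}$. Then $I(R_g) \subseteq I$. Each $U_j$ is an up-set of $P(R_g)$, so the quasi-order of $P(R_g)$ is contained in $\leq'$. If $\bar{\vect{a}} \to \bar{\vect{b}}$ on $P(R_f)$, then this is also a step for $\leq'$, and hence on $P(R_g)$. Thus for both kinds of elementary pair we have $\vect{a} \preceq_{R_g} \vect{b}$, and $f(\vect{a}) = g(\vect{a}) \leq g(\vect{b}) = f(\vect{b})$. We conclude that $f$ is admissible.
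\end{proof}

\begin{theorem}
\label{thm:equiv}
For every $\delta$, the following two conditions are equivalent:
\begin{compactenum}[(i)]
\item The heights of the triangles for $\delta$ are bounded.
\item The clone $\cl{C}_\delta$ is finitely generated.
\end{compactenum}
Moreover, if $\delta$ has a triangle of height $n \geq 1$, then $\cl{C}_\delta$ is not generated by its members of arity at most $n$.
\end{theorem}
\begin{proof}
$\text{(ii)} \Rightarrow \text{(i)}$: It suffices to prove the last assertion. Let $P$, $x$, $y$ be given by Lemma \ref{lem:nonlocal}. Write $P = P(R)$ for an $m$-ary frame $R$ with $I(R) = \emptyset$, and choose $\vect{a}, \vect{b} \in A^m$ with colorings $x$ and $y$. Call $h \in \cl{C}_\delta^{(m)}$ \emph{separating} if $h$ is constantly $1$ on $R$, $h(\vect{a}) = 1$ and $h(\vect{b}) = 0$. The operation $f_{R,\vect{a}}$ is separating. No projection is separating, because $I(R) = \emptyset$.

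Let $f$ be admissible of arity at most $n$, and let $h = f \circ g$, where the components $g_j \in \cl{C}_\delta^{(m)}$ of $g$ are not separating. Suppose that $h$ is constantly $1$ on $R$. The morphism $\pi \colon P(R_f) \to P$ of Lemma \ref{lem:clone} has as its image a subboard of size at most $n$. On this subboard $x \to^* y$, so $x\pi \to^* y\pi$ on $P(R_f)$. For $j \in I(R_f)$, the operation $g_j$ is constantly $1$ on $R$ and is not separating, so $(g_j(\vect{a}), g_j(\vect{b})) \neq (1,0)$. Hence $g(\vect{a}) \preceq_{R_f} g(\vect{b})$, and $h$ is not separating. By induction on terms, the members of arity at most $n$ do not generate $f_{R,\vect{a}}$.

\smallskip
$\text{(i)} \Rightarrow \text{(ii)}$: Let $k$ be given by Lemma \ref{lem:local}, and let $\cl{G}$ be the clone generated by the members of $\cl{C}_\delta$ of arity at most $\max(3, k+1)$. We write $[\![\psi]\!] \in \{0,1\}$ for the truth value of a condition $\psi$. The constant $1$ and the following operations are admissible, and hence belong to $\cl{G}$:
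\begin{gather*}
[\![u = 1]\!], \qquad [\![u \neq 2]\!], \qquad [\![u \neq 2 \text{ or } v \in \{2,3\}]\!], \qquad [\![u \neq 3]\!], \\
u \wedge v = [\![u = v = 1]\!], \qquad
\lambda(z,z',u) = [\![u = 1 \text{ or } (z \neq 3 \text{ and } z' = 3)]\!], \\
\mu(z,u,v) =
\begin{cases}
[\![u = 1 \text{ or } v = 1]\!], & \text{if } z = 3, \\
u \wedge v, & \text{otherwise.}
\end{cases}
\end{gather*}
Indeed, in each case the set $R_f$ is defined by atoms. The second and third operations record the absence of one inversion of their boards. For the others, observe that passing upwards in $\preceq_{R_f}$ does not change the set of entries equal to $3$ and keeps every entry $1$ at a coordinate in $I(R_f)$.

Let $f$ be an $n$-ary admissible operation with frame $R$. For every $\vect{b}$ with $f(\vect{b}) = 0$ we shall find a $\{0,1\}$-valued $h \in \cl{G}^{(n)}$ with $h \geq f$ and $h(\vect{b}) = 0$. Then $f$ is the conjunction of these operations, so $f \in \cl{G}$.

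Assume first that $\vect{b}$ has no entry $3$. Then $\vect{b}$ violates an atom that holds on $R$. One of the first three operations above gives $h_0 \in \cl{G}^{(n)}$ that is $1$ on $R$ and $0$ at $\vect{b}$. Apply $u \mapsto \lambda(1, x_j, u)$ to $h_0$ successively for $j = 1, \dotsc, n$. The result $h$ agrees with $h_0$ on $\{0,1,2\}^n$ and is $1$ elsewhere, as required.

Assume now that $b_i = 3$. Let $\vect{a}$ be any point with $a_i = 3$ and $f(\vect{a}) = 1$. Then $\vect{a} \not\preceq_R \vect{b}$. Either this is witnessed by one coordinate in $I(R)$, or $\bar{\vect{a}} \to^* \bar{\vect{b}}$ fails on a subboard of size at most $k$. Adjoining $i$ and using \eqref{eq:pull}, we find a set $J$ with
\[
i \in J, \qquad \card{J} \leq k + 1, \qquad \vect{a}|_J \not\preceq_{R_J} \vect{b}|_J.
\]
The operation $p_{\vect{a}}(\vect{x}) = f_{R_J, \vect{a}|_J}(\vect{x}|_J)$ belongs to $\cl{G}$. It is $1$ on $R$ and at $\vect{a}$, and it is $0$ at $\vect{b}$.

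Starting from $[\![x_i \neq 3]\!]$, apply $u \mapsto \mu(x_i, u, p_{\vect{a}})$ successively for all such $\vect{a}$. The result $h_0$ is $1$ on $R$, is at least $f$ on the points with $x_i = 3$, and is $0$ at $\vect{b}$. Finally, apply $u \mapsto \lambda(x_i, x_j, u)$ to $h_0$ successively for $j = 1, \dotsc, n$. This sets the value to $1$ at the points that have an entry $3$ but satisfy $x_i \neq 3$, and it changes nothing else. The resulting operation $h$ has the required properties.
\end{proof}

\begin{theorem}
\label{thm:four}
Let $A$ be any fixed finite set with at least four elements. It is undecidable, given a relation $\rho$ on $A$, whether $\Pol \rho$ is finitely generated. Furthermore, there is no computable function $\beta$ such that every finitely generated clone $\Pol \rho$ on $A$ is generated by its members of arity at most $\beta(\rho)$.
\end{theorem}
\begin{proof}
Let $\card{A} = 4$. The first statement follows from Fact \ref{fact:Kari}, Lemma \ref{lem:related} and Theorem \ref{thm:equiv}. If $\beta$ existed, then by Theorem \ref{thm:equiv} a triangle of height $\beta(\rho_\delta) + 1$ would imply triangles of every height, and the problem of Fact \ref{fact:Kari} would be decidable. For larger $A$, use $\cl{C}'_\delta$ in place of $\cl{C}_\delta$. A relation defining it is computable by Lemmas \ref{lem:enlarge} and \ref{lem:det}, and its generating sets restrict to generating sets of $\cl{C}_\delta$.
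\end{proof}

\section{Clones associated with token programs}
\label{sec:tokens}

Condition (i) of Theorem \ref{thm:equiv} is recursively enumerable, so a different construction is needed to reach the second level of the arithmetical hierarchy. We begin with a convenient form of counter machine.

There are five \emph{places} $\pl{p}$, $\pl{c}_1$, $\pl{c}_2$, $\pl{s}$, $\pl{u}$, to be thought of as a pool, two counters, a state register, and a store of used tokens. An \emph{instruction} has the form
\[
(\alpha_1 \to \beta_1, \dotsc, \alpha_r \to \beta_r; \Gamma),
\]
where $r \geq 1$, $\Gamma$ is a set of places, and each arrow leads from $\pl{p}$ to one of $\pl{c}_1, \pl{c}_2, \pl{s}$ or from one of these three places to $\pl{u}$. It may be applied to $r$ distinct tokens lying at $\alpha_1, \dotsc, \alpha_r$, provided that all other tokens lie in $\Gamma$, and it moves them to $\beta_1, \dotsc, \beta_r$. A \emph{token program} $\Pi$ is a finite non-empty set of instructions. Let $N(\Pi)$ be the set of numbers $t \geq 1$ such that $t$ tokens, all lying at $\pl{p}$, can all be brought to $\pl{u}$. Each token moves at most twice, so this takes at most $2t$ applications of instructions.

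\begin{lemma}
\label{lem:program}
From an index of a recursively enumerable set $W$ one can compute a token program $\Pi$ such that $N(\Pi)$ is finite if and only if $W$ is finite, and empty if and only if $W$ is empty.
\end{lemma}
\begin{proof}
Take the machine of Fact \ref{fact:Minsky}. Precede it by a routine that puts $1$ into the first counter and doubles it a nondeterministically chosen number of times, and follow it by a routine that empties the counters. The new machine has exactly one accepting run for each $j \in W$, and no other. Let its states be $1, \dotsc, m$, with $1$ initial and $m$ final. Each transition increments a counter, decrements a positive counter, or checks that a counter is zero.

Represent the state $q$ by $q$ tokens at $\pl{s}$. The program contains the initial instruction $(\pl{p} \to \pl{s}; \{\pl{p}\})$ and a final instruction with $m$ arrows $\pl{s} \to \pl{u}$ and $\Gamma = \{\pl{u}\}$. A transition from $q$ to $q'$ gives an instruction with $q$ arrows $\pl{s} \to \pl{u}$, $q'$ arrows $\pl{p} \to \pl{s}$, and $\Gamma = \{\pl{p}, \pl{c}_1, \pl{c}_2, \pl{u}\}$. For an increment we add the arrow $\pl{p} \to \pl{c}_i$, for a decrement we add $\pl{c}_i \to \pl{u}$, and for a zero test we remove $\pl{c}_i$ from $\Gamma$. The run for $j$ draws a definite number $t_j \geq 2^j$ of tokens from $\pl{p}$, and the final instruction requires that none be left there. Hence $N(\Pi) = \{t_j : j \in W\}$.
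\end{proof}

In this section and the next, the base set is
\[
A = D \times M \times T \times B \times O \times E,
\]
where
\begin{gather*}
D = \{\pl{p}, \pl{c}_1, \pl{c}_2, \pl{s}, \pl{u}, \circ, \bullet\}, \qquad
M = \{0,1,2,*\}, \qquad T = \{0,1,?\}, \\
B = E = \{0,1\}, \qquad O = \{0,1,2\} \cup \hat{T},
\end{gather*}
and $\hat{T} = \{\hat{t} : t \in T\}$ is a disjoint copy of $T$. Thus $\card{A} = 2016$, independently of $\Pi$. Components of elements and operations are denoted by superscripts, as in $x^D$ and $f^M$.

We make $M$ a commutative monoid by letting $*$ be absorbing and truncating the addition of $0,1,2$ at $2$. Let $\eta \colon D \to M$ be $1$ at $\bullet$ and $0$ elsewhere. A \emph{sum} is a function $g \colon A^n \to M$ of the form
\[
g(\vect{x}) = \sum_{i=1}^n \bigl( k_i \, \eta(x_i^D) + l_i \, x_i^M \bigr), \qquad k_i, l_i \in \{0,1,2\},
\]
where the coefficients indicate repeated addition. They are determined by $g$. The sum is \emph{closed} if all $l_i$ are $0$, and then its \emph{width} is the number of non-zero $k_i$.

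A \emph{clause} of length $r$ is a pair $(\sigma, \tau)$ with $\sigma \subseteq D^r$ and $\tau \in \{0,1\}^r$. Points $\vect{a}^1, \dotsc, \vect{a}^r \in A^n$ \emph{match} the clause if, for each $i \in [n]$, the $D$-components of $a^1_i, \dotsc, a^r_i$ form a tuple in $\sigma$ and their $T$-components form a tuple different from $\tau$. The clauses of $\Pi$ are:
\begin{itemize}
\item the \emph{start clause} $(\{\pl{p}\}, 0)$ and the \emph{goal clause} $(\{\pl{u}\}, 1)$;
\item for each instruction $(\alpha_1 \to \beta_1, \dotsc, \alpha_r \to \beta_r; \Gamma)$, the clause of length $r+2$ in which $\tau = (1, \dotsc, 1, 0)$ and $\sigma$ consists of the tuples
\[
(\alpha_j, \circ, \dotsc, \bullet, \dotsc, \circ, \beta_j) \quad (j \in [r]), \qquad (\gamma, \circ, \dotsc, \circ, \gamma) \quad (\gamma \in \Gamma),
\]
the symbol $\bullet$ standing in the $j$-th of the $r$ middle positions.
\end{itemize}
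Let $d \geq 3$ be the greatest length of a clause of $\Pi$. Call two points \emph{alike} if they have the same $D$- and $T$-components. A \emph{certificate} is a function $\zeta \colon A^n \to T$ that takes equal values at alike points and satisfies $(\zeta(\vect{a}^1), \dotsc, \zeta(\vect{a}^r)) \neq \tau$ whenever $\vect{a}^1, \dotsc, \vect{a}^r$ match a clause $(\sigma, \tau)$ of $\Pi$.

Define $\omega \colon M \times T \to O$ and $\varepsilon \colon M \times T \to E$ by
\[
\omega(m,t) =
\begin{cases}
\hat{t}, & \text{if } m = *, \\
m, & \text{otherwise,}
\end{cases}
\qquad
\varepsilon(m,t) =
\begin{cases}
1, & \text{if } t = {?} \text{ or } (m,t) = (1,0), \\
0, & \text{otherwise.}
\end{cases}
\]
We consider three types of pairs of functions $o \colon A^n \to O$, $e \colon A^n \to E$:
\begin{compactenum}[(1)]
\item $o(\vect{x}) = x_i^O$ and $e(\vect{x}) \geq x_i^E$ for a fixed $i$;
\item $o = \omega(g, \zeta)$ and $e \geq \varepsilon(g, \zeta)$ for a sum $g$ and a certificate $\zeta$;
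\item $o$ is a closed sum and $e$ is arbitrary.
\end{compactenum}
For $w \in \{0, 1, 2, \dotsc, \infty\}$, let $\cl{K}_w$ be the class of operations $f$ on $A$ such that $f^D(\vect{x}) = x_i^D$ for some $i$, $f^M$ is a sum, $f^T$ is a certificate, and $(f^O, f^E)$ is of type (1), of type (2), or of type (3) with width at most $w$. There is no condition on $f^B$.

The idea is that a pair of type (2) displays its certificate unless $g$ is closed. When $g$ is closed the certificate is hidden, and its existence depends on the behavior of $\Pi$.

\begin{lemma}
\label{lem:hidden}
Let $g$ be a closed sum of width $t$.
\begin{compactenum}[(a)]
\item If $(g,e)$ is not of type (2), then $t \in N(\Pi)$, no coefficient of $g$ equals $2$, and there is a set of at most $2td + 1$ points on which $(g,e)$ agrees with no pair of type (2).
\item If $t \in N(\Pi)$ and $g(x_1, \dotsc, x_t) = \sum_{i=1}^t \eta(x_i^D)$, then $(g,0)$ is not of type (2).
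\end{compactenum}
\end{lemma}
\begin{proof}
(a) Let $\Omega = e^{-1}(0)$. Let $\Delta$ be the least subset of $\Omega$ that contains the points of $\Omega$ at which $g = 1$, and that contains $\vect{a}^r$ whenever $\vect{a}^1, \dotsc, \vect{a}^r \in \Omega$ match the start clause or an instruction clause and $\vect{a}^1, \dotsc, \vect{a}^{r-1} \in \Delta$. Of two alike points of $\Omega$, both or neither lie in $\Delta$. Put $\zeta(\vect{x}) = 1$ if $\vect{x}$ is alike to a point of $\Delta$, $\zeta(\vect{x}) = 0$ if it is alike to a point of $\Omega \setminus \Delta$, and $\zeta(\vect{x}) = {?}$ otherwise. Then $\omega(g,\zeta) = g$ and $\varepsilon(g,\zeta) \leq e$, and $\zeta$ respects the start and instruction clauses. As $(g,e)$ is not of type (2), some point of $\Delta$ matches the goal clause.

A point of $\Delta$ whose $D$-components are all places has $g = 0$, so it entered $\Delta$ through a clause. If this was an instruction clause, then the $D$-components of its first point are again places. The middle points have $D$-components in $\{\circ, \bullet\}$, so they cannot have entered through a clause, and $g = 1$ at each of them. Tracing back from the goal, we obtain a chain of points of $\Delta$ that begins with a point matching the start clause, in which consecutive points are joined by instruction clauses.

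At each middle point, $\bullet$ occurs at exactly one variable with coefficient $1$ and at no variable with coefficient $2$. Hence a variable with coefficient $2$ would stay at $\pl{p}$ along the chain. Since all variables end at $\pl{u}$, there is no such variable. The $t$ variables with coefficient $1$ move as tokens according to $\Pi$. At least one instruction is applied, so $t \geq 1$ and $t \in N(\Pi)$. The chain and its middle points comprise at most $2td + 1$ points.

Suppose that a pair of type (2), with sum $g'$ and certificate $\zeta'$, agrees with $(g,e)$ on these points. Then $\varepsilon(g', \zeta') = 0$ on all of them, and $g' = 1$ at the middle points. So $\zeta' \neq {?}$ on all of them, and $\zeta' = 1$ at the middle points. The start and instruction clauses now force $\zeta' = 1$ along the chain, contrary to the goal clause.

(b) Write a successful run on $t$ tokens as a chain of points, with middle points marking the moved tokens by $\bullet$, and with all $T$-components equal to $?$. These points match the appropriate clauses, and the argument of the preceding paragraph applies.
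\end{proof}

\begin{lemma}
\label{lem:Kgen}
Each $\cl{K}_w$ is a clone. For finite $w$, it is generated by its members of arity at most $\max(w, \card{A}^d)$.
\end{lemma}
\begin{proof}
The projections belong to $\cl{K}_w$. Consider the substitution of $f_1, \dotsc, f_n \in \cl{K}_w$ for the variables. It turns a sum into a sum, since $3m = 2m$ in $M$, and a closed sum into a closed sum of no greater width. The map $(f_1, \dotsc, f_n)$ sends alike points to alike points, and points matching a clause to points matching that clause. So it turns certificates into certificates, and it preserves types (2) and (3). From a pair of type (1) it produces a pair $(f_i^O, e)$ with $e \geq f_i^E$, and this has every type that $(f_i^O, f_i^E)$ has. Thus $\cl{K}_w$ is a clone.

Let $\cl{G}$ be generated by the members within the stated bound on the arity. Call a function into $D$, $M$, $T$, $B$ or $O \times E$ \emph{available} if it is the corresponding component of a member of $\cl{G}$. The operation
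\[
(x_1, \dotsc, x_5) \mapsto (x_1^D, x_2^M, x_3^T, x_4^B, x_5^O, x_5^E)
\]
lies in $\cl{G}$, so it suffices to show that every component permitted in $\cl{K}_w$ is available. A permitted component within the bound on the arity extends to a member of $\cl{G}$, by copying the other components from $x_1$. It is therefore available, and it may be applied to available functions.

The functions $x_i^D$ are available. All sums are built from $0$, $\eta(x^D)$ and $x^M + y^M$. All functions into $B$ are built from the unary ones by $1 - x^B y^B$.

Let $\nu$ be the $(d+1)$-ary operation on $T$ that returns $t$ if at least $d$ arguments equal $t$, and returns $?$ if there is no such $t$. If $\nu$, applied coordinatewise to $d+1$ tuples of length $r \leq d$, returns $\tau \in \{0,1\}^r$, then one of these tuples equals $\tau$. Hence $\nu(x_1^T, \dotsc, x_{d+1}^T)$ is a certificate, and the available functions into $T$ are closed under $\nu$. By Lemma \ref{lem:det}(a), every certificate agrees with an available function on any $d$ points. By Fact \ref{fact:BP}, every certificate is available.

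Consequently the pairs $(x_i^O, x_i^E)$ and $(\omega(g,\zeta), \varepsilon(g,\zeta))$ are available, and so are the pairs $(g,0)$ with $g$ closed of width at most $w$. Their second components can be increased arbitrarily by means of $(x^O, \max(x^E, y^B))$. This gives all permitted pairs.
\end{proof}

\begin{lemma}
\label{lem:Krel}
The clone $\cl{K}_\infty$ is $(\card{A} + d + 2)$-determined.
\end{lemma}
\begin{proof}
We treat the components separately. Lemma \ref{lem:proj} applies to the $D$-component, and the class of certificates is $d$-determined by its definition.

The class of sums is $\card{A}$-determined. To see this, fix $a \in A$ with $a^D = \circ$ and $a^M = 0$, and define the support of a point to be the set of its coordinates different from $a$. If $g$ can be interpolated by sums at any $\card{A}$ points, then $g(a, \dotsc, a) = 0$, and $g$ is additive when two points with disjoint supports are merged. Hence $g(\vect{x}) = \sum_i g(a, \dotsc, x_i, \dotsc, a)$. Each summand involves $\card{A}$ points and so has the required form.

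For the last component, fix two constant points $\vect{z}$, $\vect{z}'$ whose $M$-components are $*$ and which differ exactly in their $O$-components. The pairs $(o,e)$ permitted in $\cl{K}_\infty$ fall into three groups:
\begin{itemize}
\item type (1), for which $o(\vect{z}) \neq o(\vect{z}')$;
\item type (3), for which $o(\vect{z}) = o(\vect{z}') \in \{0,1,2\}$;
\item type (2) with a sum that is not closed, for which $o(\vect{z}) = o(\vect{z}') \in \hat{T}$.
\end{itemize}
By including $\vect{z}$ and $\vect{z}'$ among the points, we may assume that a given pair $(o,e)$ has interpolants from one fixed group at any $\card{A} + d$ points.

In the first group, $o(\vect{x}) = x_i^O$ for some $i$ by Lemma \ref{lem:proj}. Take a point whose $i$-th $O$-component differs from all its other $O$-components. Interpolation at this point and $\vect{x}$ gives $e(\vect{x}) \geq x_i^E$. In the second group, $o$ is a sum that never takes the value $*$, so it is closed.

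In the third group, let $\vect{x}^*$ be obtained from $\vect{x}$ by changing all $M$-components to $*$. Put $g(\vect{x}) = *$ if $o(\vect{x}) \in \hat{T}$ and $g(\vect{x}) = o(\vect{x})$ otherwise, and put $\zeta(\vect{x}) = t$ if $o(\vect{x}^*) = \hat{t}$. For each interpolant, these formulas recover its sum and its certificate. Therefore $\zeta$ is defined everywhere and can be interpolated by certificates at any $d$ points, and $g$ can be interpolated by sums at any $\card{A}$ points. So $\zeta$ is a certificate and $g$ is a sum. Interpolation at $\vect{x}$ and $\vect{x}^*$ shows that $o = \omega(g,\zeta)$ and $e \geq \varepsilon(g,\zeta)$.
\end{proof}

\section{Degrees of unsolvability of the finiteness problems}

Whatever the program is, $\cl{K}_0$ is finitely generated and $\cl{K}_\infty$ is finitely related. We now determine when each of them has the other finiteness property.

\begin{theorem}
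\label{thm:K}
For every token program $\Pi$, the following three conditions are equivalent:
\begin{compactenum}[(i)]
\item $N(\Pi)$ is finite.
\item $\cl{K}_\infty$ is finitely generated.
\item $\cl{K}_0$ is finitely related.
\end{compactenum}
Moreover, $\cl{K}_0 = \cl{K}_\infty$ if and only if $N(\Pi)$ is empty.
\end{theorem}
\begin{proof}
For $t \in N(\Pi)$, let $f_t \in \cl{K}_\infty^{(t)}$ have $f_t^O = \sum_{i=1}^t \eta(x_i^D)$ and $f_t^E = 0$, the other components being copied from $x_1$. By Lemma \ref{lem:hidden}(b), $f_t \notin \cl{K}_w$ for $w < t$. By Lemma \ref{lem:hidden}(a), a pair of type (3) whose width is not in $N(\Pi)$ is also of type (2). Hence, for finite $w$,
\begin{equation}
\label{eq:chain}
\cl{K}_w = \cl{K}_\infty \iff t \leq w \text{ for all } t \in N(\Pi).
\end{equation}
The case $w = 0$ is the last assertion of the theorem.

$\text{(i)} \Leftrightarrow \text{(ii)}$: By Lemma \ref{lem:Kgen}, $\cl{K}_\infty$ is the union of the increasing chain of finitely generated clones $\cl{K}_w$. So it is finitely generated if and only if it equals one of them, and \eqref{eq:chain} applies.

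$\text{(iii)} \Rightarrow \text{(i)}$: Let $\cl{K}_0$ be $m$-determined, and suppose that $t \in N(\Pi)$ and $t > \card{A}^m$. In every minor of $f_t$ of arity $\card{A}^m$, the $O$-component is a closed sum with a coefficient $2$. By Lemma \ref{lem:hidden}(a), all these minors lie in $\cl{K}_0$. By Lemma \ref{lem:det}(a), $f_t \in \cl{K}_0$, a contradiction.

$\text{(i)} \Rightarrow \text{(iii)}$: Let $w$ be an upper bound for $N(\Pi)$, and put $m = \max(\card{A} + d + 2, \, 2wd + 3)$. Let $f$ have interpolants in $\cl{K}_0$ at any $m$ points. Then $f \in \cl{K}_\infty$ by Lemma \ref{lem:Krel}. Suppose that $f \notin \cl{K}_0$. Then $(f^O, f^E)$ is of type (3) and not of type (2). Interpolate $f$ at the points given by Lemma \ref{lem:hidden}(a) and at the points $\vect{z}$, $\vect{z}'$ from the proof of Lemma \ref{lem:Krel}. The pair of the interpolant is of neither type (1) nor type (2), so it is of type (3) with width $0$. But $0 \notin N(\Pi)$, so every such pair is of type (2). This contradiction shows that $\cl{K}_0$ is $m$-determined.
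\end{proof}

\begin{theorem}
\label{thm:sigma}
Let $A$ be any fixed finite set with at least $2016$ elements. Let $\rho$ range over the relations on $A$ and $F$ over the finite sets of operations on $A$.
\begin{compactenum}[(a)]
\item The set of $\rho$ such that $\Pol \rho$ is finitely generated is $\Sigma^0_2$-complete.
\item The set of $F$ such that $\langle F \rangle$ is finitely related is $\Sigma^0_2$-complete.
\item The set of pairs $(F, \rho)$ such that $\langle F \rangle = \Pol \rho$ is $\Pi^0_1$-complete.
\end{compactenum}
\end{theorem}
\begin{proof}
The $n$-ary parts of $\langle F \rangle$ and $\Pol \rho$ are computable, so the set in (c) is $\Pi^0_1$. The sets in (a) and (b) are its two projections, so they are $\Sigma^0_2$.

Let $\card{A} = 2016$. Given an index of a recursively enumerable set $W$, compute $\Pi$ as in Lemma \ref{lem:program}. Membership in $\cl{K}_0$ and in $\cl{K}_\infty$ is decidable, uniformly in $\Pi$. By Lemma \ref{lem:Kgen} we can compute $F$ with $\langle F \rangle = \cl{K}_0$, and by Lemmas \ref{lem:Krel} and \ref{lem:det} we can compute $\rho$ with $\Pol \rho = \cl{K}_\infty$. By Theorem \ref{thm:K}, this reduces the finiteness of $W$ to each of (a) and (b), and the emptiness of $W$ to (c). Lemma \ref{lem:enlarge} carries the reductions over to larger sets.
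\end{proof}

\begin{remark}
We have not tried to lower the number $2016$. We do not know whether Theorem \ref{thm:sigma} holds on four elements, nor whether the finite generation problem is decidable on three elements.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} K. A. Baker, A. F. Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, \textit{Math. Z.} \textbf{143} (1975) 165--174.

\bibitem{Barto} L. Barto, Finitely related algebras in congruence distributive varieties have near unanimity terms, \textit{Canad. J. Math.} \textbf{65} (2013) 3--21.

\bibitem{BRV} P. Blackburn, M. de Rijke, Y. Venema, \textit{Modal Logic}, Cambridge University Press, 2001.

\bibitem{BKKR} V. G. Bodnarchuk, L. A. Kaluzhnin, V. N. Kotov, B. A. Romov, Galois theory for Post algebras I, II, \textit{Cybernetics} \textbf{5} (1969) 243--252, 531--539.

\bibitem{Brady} Z. Brady, Notes on CSPs and polymorphisms, arXiv:2210.07383.

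\bibitem{CL} M. Couceiro, E. Lehtonen, Galois connection for sets of operations closed under permutation, cylindrification and composition, arXiv:0910.5409.

\bibitem{GMSV} H. Gaifman, H. Mairson, Y. Sagiv, M. Y. Vardi, Undecidable optimization problems for database logic programs, \textit{J. ACM} \textbf{40} (1993) 683--713.

\bibitem{Geiger} D. Geiger, Closed systems of functions and predicates, \textit{Pacific J. Math.} \textbf{27} (1968) 95--100.

\bibitem{Hellerstein} L. Hellerstein, On generalized constraints and certificates, \textit{Discrete Math.} \textbf{226} (2001) 211--232.

\bibitem{Kari} J. Kari, The nilpotency problem of one-dimensional cellular automata, \textit{SIAM J. Comput.} \textbf{21} (1992) 571--586.

\bibitem{Larrauri} A. Larrauri, Ineffectiveness for search and undecidability of PCSP meta-problems, arXiv:2504.04639.

\bibitem{Lau} D. Lau, \textit{Function Algebras on Finite Sets}, Springer, 2006.

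\bibitem{Lehtonen} E. Lehtonen, Closed classes of functions, generalized constraints, and clusters, \textit{Algebra Universalis} \textbf{63} (2010) 203--234; arXiv:0810.3212.

\bibitem{Minsky} M. L. Minsky, \textit{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

\bibitem{Moore} M. Moore, Finite degree clones are undecidable, \textit{Theoret. Comput. Sci.} \textbf{796} (2019) 237--271; arXiv:1811.05056.

\bibitem{Pippenger} N. Pippenger, Galois theory for minors of finite functions, \textit{Discrete Math.} \textbf{254} (2002) 405--419.

\bibitem{Post} E. L. Post, \textit{The Two-Valued Iterative Systems of Mathematical Logic}, Princeton University Press, 1941.

\bibitem{Soare} R. I. Soare, \textit{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\bibitem{Tardos} G. Tardos, A maximal clone of monotone operations which is not finitely generated, \textit{Order} \textbf{3} (1986) 211--218.

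\bibitem{YM} Yu. I. Yanov, A. A. Muchnik, Existence of $k$-valued closed classes without a finite basis, \textit{Dokl. Akad. Nauk SSSR} \textbf{127} (1959) 44--46.

\bibitem{Zadori} L. Z\'adori, Series parallel posets with nonfinitely generated clones, \textit{Order} \textbf{10} (1993) 305--316.

\end{thebibliography}

\end{document}
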